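\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,fullpage}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{cor}[Theorem]{Corollary}
\newtheorem{lemma}[Theorem]{Lemma}
\newtheorem{proposition}[Theorem]{Proposition}
\newtheorem{Question}[Theorem]{Question}
\theoremstyle{definition}
\newtheorem{example}[Theorem]{Example}
\newtheorem{Definition}[Theorem]{Definition}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\mc}{\mathcal}
\newcommand{\mf}{\mathfrak}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\GSp}{GSp}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Frob}{Frob}

\begin{document}

\title{Repeated values of the number of points of an elliptic curve modulo primes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $E$ be an elliptic curve over $\Q$ without complex multiplication, and let $M_E(n)$ be the number of primes $p$ with $\#E(\F_p)=n$. Hasse's theorem gives $M_E(n)\ll\sqrt n$, and Kowalski has asked whether $M_E(n)\ll n^{\varepsilon}$. Assuming the Generalized Riemann Hypothesis, we prove that $M_E(n)\le n^{1/2-\delta}$ for all but $O(X^{5\delta})$ integers $n\le X$. We deduce that $\sum_{n\le X}M_E(n)^2\ll X^{11/8}$, and that at least $X^{5/8-\varepsilon}$ integers up to $X$ occur as $\#E(\F_p)$. The trivial exponents are $3/2$ and $1/2$. A power saving already follows from a zero-free half-plane $\Re s>\theta$ with $\theta<3/4$, and it holds for every abelian variety over $\Q$.
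\end{abstract}

\maketitle

\section{Introduction and statement of results}

Fix an elliptic curve $E$ over $\Q$ without complex multiplication, and write $\#E(\F_p)=p+1-a_p(E)$ at each prime $p$ of good reduction. For an integer $r$, Lang and Trotter \cite{LT} predict that
\[
\#\{p\le X: a_p(E)=r\}\sim C_{E,r}\frac{\sqrt X}{\log X}.
\]
Jones and Vissuet \cite{JV} study the congruence obstructions that make $C_{E,r}$ vanish. They classify those of genus zero, and Vissuet \cite{V} has carried the classification through genus two. In the opposite direction, one wants to know that the traces do not concentrate on any one value. Under the Generalized Riemann Hypothesis (GRH), Serre \cite{Se81} saved a power of $X$ over the trivial bound, and Murty, Murty and Saradha \cite{MMS} reached the exponent $4/5$ (see also \cite{Z}).

This paper concerns the same concentration problem with the order of the group prescribed instead of the trace. Put
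\[
M_E(n):=\#\{p \text{ of good reduction}:\ \#E(\F_p)=n\}.
\]
Thus we count the primes at which $a_p(E)$ equals the moving target $p+1-n$. Every such prime satisfies $|p-n-1|\le 2\sqrt n$, so the Brun--Titchmarsh inequality gives
\begin{equation}\label{trivial}
M_E(n)\ll\frac{\sqrt n}{\log 2n}.
\end{equation}
Kowalski \cite{K} calls two primes with the same number of points \emph{elliptic twins}. For curves with complex multiplication he proves $M_E(n)\ll n^\varepsilon$, and he asks the following.

\begin{Question}[Kowalski]\label{question}
Is $M_E(n)\ll_{E,\varepsilon}n^{\varepsilon}$ also when $E$ has no complex multiplication?
\end{Question}

David and Smith \cite{DS} study $M_E(n)$ on average over $E$. They point out that for a single curve without complex multiplication nothing better than \eqref{trivial} is known, and that for any given $n$ some curve has $n$ points at every prime in the Hasse interval. From \eqref{trivial} one gets
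\begin{equation}\label{trivialaverage}
\sum_{n\le X}M_E(n)^2\ll\frac{X^{3/2}}{(\log X)^2},\qquad \#\{n\le X: M_E(n)>0\}\gg X^{1/2}.
\end{equation}
We know of no earlier improvement of either exponent, even under GRH.

\begin{example}
Let $E$ be the curve $y^2+y=x^3-x^2$ of conductor $11$. The primes that can contribute to $M_E(50)$ are $37,41,43,47,53,59,61$, and the corresponding orders are
\[
35,\ 50,\ 50,\ 40,\ 60,\ 55,\ 50 .
\]
Hence $M_E(50)=3$. This curve has a rational point of order $5$, so $M_E(n)=0$ unless $5\mid n$. The same point makes $1$ a missing Frobenius trace in the sense of \cite{JV}.
\end{example}

Our results depend on the following hypothesis.

\begin{Definition}
Let $A$ be an abelian variety over $\Q$ and let $1/2\le\theta<1$. We say that $A$ satisfies $\mathrm{RH}(\theta)$ if, for every prime $\ell$, the Dedekind zeta function of $\Q(A[\ell])$ has no zero with $\Re s>\theta$.
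\end{Definition}

GRH gives $\mathrm{RH}(1/2)$. The main theorem says that $M_E(n)$ can come near $\sqrt n$ for only very few $n$.

\begin{Theorem}\label{main}
Let $E$ be an elliptic curve over $\Q$ without complex multiplication that satisfies $\mathrm{RH}(\theta)$. For all $X\ge2$ and $K\ge1$,
\[
\sum_{\substack{n\le X\\ M_E(n)\ge \sqrt X/K}}M_E(n)^2\ \ll_E\ K^3X^{2\theta}.
\]
In particular, under GRH,
\begin{equation}\label{largevalues}
\#\left\{n\le X:\ M_E(n)\ge\frac{\sqrt X}{K}\right\}\ \ll_E\ K^5 .
\end{equation}
\end{Theorem}

The right side of \eqref{largevalues} does not depend on $X$. The trivial bound for the left side is $K\sqrt X/\log X$.

\begin{cor}\label{corollary}
Let $E$ be an elliptic curve over $\Q$ without complex multiplication, and assume GRH. The following hold for large $X$, with constants depending on $E$.
\begin{enumerate}
\item For each $\delta>0$, we have $M_E(n)\le n^{1/2-\delta}$ for all but $O_\delta(X^{5\delta})$ integers $n\le X$.
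\item $\sum_{n\le X}M_E(n)^2\ll X^{11/8}(\log X)^{-3/4}$.
\item $\#\{n\le X: M_E(n)>0\}\gg X^{5/8}(\log X)^{-5/4}$.
\item For every set $\mc N$ of integers in $[1,X]$, we have $\#\{p:\#E(\F_p)\in\mc N\}\ll X^{1/2}|\mc N|^{4/5}$.
\end{enumerate}
If $E$ only satisfies $\mathrm{RH}(\theta)$ for some $\theta<3/4$, then \textup{(2)} and \textup{(3)} hold with the exponents $(9+4\theta)/8$ and $(7-4\theta)/8$ in place of $11/8$ and $5/8$.
\end{cor}

Part (4) assumes nothing about $\mc N$ except its size. It saves a power of $X$ whenever $|\mc N|\le X^{5/8-\varepsilon}$.

The method does not need a large Galois image. For an abelian variety $A$ over $\Q$, let $M_A(n)$ be the number of primes of good reduction with $\#A(\F_p)=n$.

\begin{Theorem}\label{abelian}
Let $A$ be any abelian variety over $\Q$ of dimension $g\ge1$ that satisfies $\mathrm{RH}(\theta)$, and put $\kappa=4g^2+2g+1$. For all $X\ge 2$ and $K\ge1$,
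\[
\sum_{\substack{n\le X^g\\ M_A(n)\ge \sqrt X/K}}M_A(n)^2\ \ll_A\ K^{\kappa}X^{2\theta}.
\]
If $\theta<3/4$, then $\sum_{n\le X^g}M_A(n)^2\ll_A X^{3/2-\eta}$, where $\eta=(3-4\theta)/(2\kappa+2)$.
\end{Theorem}

These results fall short of Question \ref{question}: they are conditional, and they allow exceptional values of $n$. They also do not advance the classification of missing traces. Recent preprints \cite{O,L} give $\mathrm{RH}(\theta)$ unconditionally with $\theta$ close to $7/8$, which is not enough to improve \eqref{trivialaverage}.

The proof of Theorem \ref{main} has two steps. A set of $\sqrt X$ integers can be well distributed modulo every small prime, so the Chebotarev theorem for $[1,X]$ does not see the concentration that we want to exclude. However, a large value of $M_E(n)$ forces too many Frobenius elements at primes near $n$ into the set $\det(1-\sigma)\equiv n \pmod \ell$. The Hasse interval is slightly too short for GRH to rule this out. The first step is to bound the number of intervals in which it happens, by the mean square method of Selberg \cite{Sel} (see also \cite{SV}). To keep the dependence on $\ell$ small we work with the Borel subgroup, an idea taken from \cite{MMS}. This only sees the primes whose Frobenius has an eigenvalue in $\F_\ell$. The second step, also modelled on \cite{MMS}, recovers the other primes by averaging over $\ell$. In our setting that step is unconditional, because the discriminant of Frobenius is an explicit quadratic polynomial in $p$ once $n$ is fixed.

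Section \ref{prelim} contains the lemmas on finite groups and the average over $\ell$. Section \ref{short} proves the mean square estimate, and Section \ref{proofs} proves the results above. Section \ref{concluding} discusses the limits of the method.

\section{Notation and group-theoretic preliminaries}\label{prelim}

The letters $p$ and $\ell$ denote primes. For an abelian variety $A$ over $\Q$ of dimension $g$ and a prime $p$ of good reduction, we write $n_p:=\#A(\F_p)$. We identify $G(\ell):=\Gal(\Q(A[\ell])/\Q)$ with a subgroup of $\GL_{2g}(\F_\ell)$. A prime $p\neq\ell$ of good reduction is unramified in $\Q(A[\ell])$, and
\begin{equation}\label{det}
n_p\equiv\det(1-\Frob_p)\pmod\ell .
\end{equation}
For $c\in\F_\ell$ we put
\[
G(\ell)_c:=\{\sigma\in G(\ell):\det(1-\sigma)=c\},\qquad
\mc T_c:=\{(a,d)\in\F_\ell^\times\times\F_\ell^\times:(1-a)(1-d)=c\}.
\]

\begin{lemma}\label{levelsets}
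For all $\ell$ and $c$ we have $|\mc T_c|\le2(\ell-1)$ and $|G(\ell)_c|\ll_A|G(\ell)|/\ell$.
\end{lemma}

\begin{proof}
If $c\ne0$, then $a$ determines $d$. If $c=0$, then $a=1$ or $d=1$. This gives the first bound.

By a theorem of Serre (see \cite[Th\'eor\`eme 3]{W}), there is an integer $e=e(A)\ge1$ such that, for every $\ell$, the group $G(\ell)$ contains the group $S$ of $e$-th powers of invertible scalar matrices. For $\sigma\in G(\ell)$, the polynomial $\det(1-\lambda\sigma)-c$ has degree $2g$ in $\lambda$. So each coset of $S$ contains at most $2g$ elements of $G(\ell)_c$. Since $|S|\ge(\ell-1)/e$, the second bound follows.
\end{proof}

Now let $A=E$ be an elliptic curve. If $n_p=n$ and $u:=p-n-1$, then
\begin{equation}\label{disc}
a_p(E)^2-4p=u^2-4n .
\end{equation}
In particular $|u|<2\sqrt n$. For an odd prime $\ell\ne p$, the matrix $\Frob_p\in\GL_2(\F_\ell)$ has an eigenvalue in $\F_\ell$ unless $\left(\frac{u^2-4n}{\ell}\right)=-1$. The next lemma shows that few $u$ fail in this way for most $\ell$.

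\begin{lemma}\label{splitting}
Let $L\ge2$ and let $\mc L$ be the set of primes in $(L,2L]$. Let $n$ be an integer and $I$ an interval of length $H\ge1$. The number of integers $u\in I$ for which
\begin{equation}\label{bad}
\#\left\{\ell\in\mc L:\left(\frac{u^2-4n}{\ell}\right)=-1\right\}>\frac34|\mc L|
\end{equation}
is $O\left(HL^{-2}(\log L)^2+L^2\log L\right)$, with an absolute constant.
\end{lemma}

\begin{proof}
Put $\xi_\ell(u):=\left(\frac{u^2-4n}{\ell}\right)$ and $\Xi(u):=\sum_{\ell\in\mc L,\ \ell\nmid n}\xi_\ell(u)$. If $\ell\mid n$, then $\xi_\ell$ never equals $-1$. Hence \eqref{bad} implies $\Xi(u)\le-|\mc L|/2$. We estimate the fourth moment of $\Xi$.

Let $\ell\nmid n$. The number of $x\in\F_\ell^\times$ with $x+n/x=u$ is $1+\xi_\ell(u)$. So the sum
\[
\sum_{u\bmod\ell}\xi_\ell(u)e^{2\pi ihu/\ell}
\]
equals $-1$ when $\ell\mid h$ and is a Kloosterman sum otherwise. By Weil's bound its absolute value is at most $2\sqrt\ell$.

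Expand $\sum_{u\in I}\Xi(u)^4$ as a sum over quadruples of primes. The quadruples in which every prime occurs an even number of times contribute $O(H|\mc L|^2)$. In every other quadruple the multiplicities are $(1,1,1,1)$, $(2,1,1)$ or $(3,1)$. For such a quadruple let $f=\prod_{i=1}^4\xi_{\ell_i}$, and let $q$ be the product of the distinct $\ell_i$. Each complete sum $\sum_{u\bmod q}f(u)e^{2\pi ihu/q}$ factors over the primes dividing $q$. A prime of odd multiplicity gives a factor of size at most $2\sqrt\ell$, and a prime of even multiplicity gives one of size at most $\ell$. So every complete sum is $O(L^2)$, and completing the sum over $I$ gives
\[
\sum_{u\in I}f(u)\ll H|m(f)|+L^2\log L,
\]
where $m(f)$ is the mean of $f$ modulo $q$. We have $|m(f)|\le L^{-4}$ for the first pattern. We have $|m(f)|\le L^{-2}$ for the other two, which account for $O(|\mc L|^3)$ quadruples. Therefore
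\[
\sum_{u\in I}\Xi(u)^4\ll H|\mc L|^2+|\mc L|^4L^2\log L .
\]
Divide by $(|\mc L|/2)^4$ and use $|\mc L|\gg L/\log L$.
\end{proof}

\section{Frobenius classes in almost all Hasse intervals}\label{short}

Fix a smooth compactly supported function $w:\R\to[0,\infty)$ with $w\ge1$ on $[-5,5]$. For $X\ge225$ and $x\in[X,3X]$ put
\[
T:=\sqrt X,\qquad w_x(y):=w\big(T\log(y/x)\big),\qquad \widehat w(z):=\int_\R w(v)e^{zv}\,dv,\qquad \mu(x):=\frac xT\,\widehat w(1/T).
\]
The Mellin transform of $w_x$ is $x^sT^{-1}\widehat w(s/T)$, and $\mu(x)\ll\sqrt X$.

We use two standard facts. The first is in \cite[Lemmas 5.4 and 6.2]{LO}, and the second is \cite[Proposition 2.5]{MMS}.
\begin{enumerate}
\item[(F1)] Let $\chi$ be a primitive Hecke character of finite order of a number field $F$, with conductor $\mf f$, and put $Q_\chi:=|d_F|N\mf f$. For real $\tau$, the number of nontrivial zeros $\rho=\beta+i\gamma$ of $L(s,\chi)$ with $|\gamma-\tau|\le1$ is
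\[
O\big(\log Q_\chi+[F:\Q]\log(|\tau|+2)\big).
\]
The same bound holds for $|(L'/L)(-1/2+i\tau,\chi)|$.
\item[(F2)] Let $\Omega/\Q$ be a Galois extension with group $G$, and let $R$ be the product of the primes ramified in $\Omega$. The Artin conductor $q$ of a representation of $G$ of dimension $d$ satisfies $\log q\le2d\log(|G|R)$.
\end{enumerate}

\begin{proposition}\label{variance}
Let $\Omega$, $G$ and $R$ be as in \textup{(F2)}. Assume that $\zeta_\Omega(s)$ has no zero with $\Re s>\theta$, where $\theta\ge1/2$, and that $|G|R\le X^b$. Let $H\subseteq G$ be a subgroup, $\Gamma$ an abelian quotient of $H$, and $F:=\Omega^H$. For $t\in\Gamma$ and $p\nmid R$, let $\nu_t(p)$ be the number of primes of $F$ of norm $p$ whose Frobenius in $\Gamma$ is $t$. Then there are continuous real functions $\Delta_t$ on $[X,3X]$ such that
\begin{equation}\label{majorant}
\sum_{p\nmid R}\nu_t(p)w_x(p)\log p\le\frac{\mu(x)}{|\Gamma|}+\Delta_t(x)
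\end{equation}
and
\begin{equation}\label{meansquare}
\int_X^{3X}\sum_{t\in\Gamma}\Delta_t(x)^2\,dx\ \ll_b\ [G:H]^2X^{2\theta+1/2}(\log X)^2 .
\end{equation}
\end{proposition}

\begin{proof}
Regard each character $\chi$ of $\Gamma$ as a primitive Hecke character of $F$, and put
\[
\Psi_\chi(x):=\sum_{\mf p}\sum_{m\ge1}\chi(\mf p)^m\,w_x(N\mf p^m)\log N\mf p,\qquad
\Delta_\chi(x):=\Psi_\chi(x)-\mathbf 1_{\chi=1}\,\mu(x).
\]
Define $\Delta_t:=|\Gamma|^{-1}\sum_\chi\overline{\chi(t)}\Delta_\chi$. The right side of \eqref{majorant} is then $|\Gamma|^{-1}\sum_\chi\overline{\chi(t)}\Psi_\chi(x)$. Let $I_{\mf p}\subseteq\Gamma$ be the inertia group at $\mf p$. By orthogonality, the coefficient of $w_x(N\mf p^m)\log N\mf p$ in this expression is $1/|I_{\mf p}|$ if $t\in\Frob_{\mf p}^mI_{\mf p}$, and is $0$ otherwise. All terms are therefore nonnegative. Keeping those with $m=1$ and $N\mf p=p\nmid R$ gives \eqref{majorant}.

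By Parseval's identity, $\sum_t\Delta_t^2=|\Gamma|^{-1}\sum_\chi|\Delta_\chi|^2$. Put $Z:=[G:H]\log X$. It suffices to prove, for each $\chi$, that
\begin{equation}\label{onechar}
\int_X^{3X}|\Delta_\chi(x)|^2\,dx\ll_b Z^2X^{2\theta+1/2}.
\end{equation}

The number $Q_\chi$ is the Artin conductor of $\mathrm{Ind}_H^G\chi$, so $\log Q_\chi\ll_bZ$ by (F2). Next, let $F_\chi\subseteq\Omega$ be the cyclic extension of $F$ cut out by $\chi$. Then $L(s,\chi)$ is a factor of $\zeta_{F_\chi}(s)$, and the other factors are holomorphic away from $s=1$. The quotient $\zeta_\Omega/\zeta_{F_\chi}$ is entire by the Aramata--Brauer theorem. Hence every nontrivial zero of $L(s,\chi)$ has $\beta\le\theta$.

By Mellin inversion,
\[
\Psi_\chi(x)=-\frac1{2\pi i}\int_{(2)}\frac{L'}{L}(s,\chi)\,\frac{x^s}{T}\,\widehat w(s/T)\,ds .
\]
The function $\widehat w$ decays rapidly in vertical strips, so we may move the contour to $\Re s=-1/2$. The pole at $s=1$, present only for $\chi=1$, gives $\mu(x)$. The zero at $s=0$ has order at most $[F:\Q]$. Its residue and the new integral are both $O_b(Z)$, by (F1). Thus
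\begin{equation}\label{explicit}
\Delta_\chi(x)=-\frac1T\sum_\rho x^\rho\,\widehat w(\rho/T)+O_b(Z).
\end{equation}
The error term contributes $O_b(Z^2X)$ to \eqref{onechar}, which is acceptable.

For $k\in\Z$ put $z_k:=\sum_{k\le\gamma<k+1}|\widehat w(\rho/T)|$. By (F1) this sum has $O_b\big(Z(1+|k|/T)\big)$ terms, and each is $O\big((1+|k|/T)^{-3}\big)$. Hence $\sum_kz_k^2\ll_bZ^2T$. Fix a smooth compactly supported $\phi\ge0$ with $\phi\ge1$ on $[0,\log3]$, and substitute $x=Xe^v$. Then
\begin{align*}
\int_X^{3X}\Big|\sum_\rho x^\rho\widehat w(\rho/T)\Big|^2dx
&\le3X\sum_{\rho,\rho'}X^{\beta+\beta'}\,|\widehat w(\rho/T)|\,|\widehat w(\rho'/T)|\,|\widehat\phi(\rho+\overline{\rho'})|\\
&\ll X^{1+2\theta}\sum_{k,k'}\frac{z_kz_{k'}}{(1+|k-k'|)^2}
\ll X^{1+2\theta}\sum_kz_k^2\ll_bZ^2X^{1+2\theta}T .
\end{align*}
Dividing by $T^2=X$ and using \eqref{explicit} gives \eqref{onechar}.
\end{proof}

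\section{Bounding the number of frequently repeated orders}\label{proofs}

Let $A$ be an abelian variety over $\Q$ of dimension $g$ that satisfies $\mathrm{RH}(\theta)$. In this section implied constants may depend on $A$. Put
\[
\mc S(X,K):=\sum_{\substack{X<n^{1/g}\le2X\\ M_A(n)\ge\sqrt X/K}}M_A(n)^2 .
\]
We will prove that, for all sufficiently large $X$,
\begin{equation}\label{dyadic}
\mc S(X,K)\ll K^\kappa X^{2\theta}\qquad(1\le K\le X^{1/8}).
\end{equation}
Here $\kappa=3$ for an elliptic curve without complex multiplication, and $\kappa=4g^2+2g+1$ in general.

\subsection{From mean squares to multiplicities}

For a set $\mc P$ of primes of good reduction, let $M_{\mc P}(n):=\#\{p\in\mc P:n_p=n\}$.

\begin{lemma}\label{transfer}
Let $\ell$ be a prime, let $C>0$, and let $X\ge225$ satisfy $\log X\ge64C$. Suppose that continuous real functions $D_c$, for $c\in\F_\ell$, satisfy
\begin{equation}\label{hyp}
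\sum_{\substack{p\in\mc P\\ n_p\equiv c \bmod \ell}}w_x(p)\log p\le\frac{C\sqrt X}{\ell}+D_c(x)\qquad(X\le x\le3X).
\end{equation}
Let $\mc B$ be the set of $n$ with $X<n^{1/g}\le2X$ and $M_{\mc P}(n)\ge\sqrt X/(16\ell)$. Then
\[
\sum_{n\in\mc B}M_{\mc P}(n)^2\le\frac{16}{\sqrt X(\log X)^2}\int_X^{3X}\sum_cD_c(x)^2\,dx .
\]
\end{lemma}

\begin{proof}
For $n\in\mc B$ let $J_n:=[n^{1/g},n^{1/g}+\sqrt X]$, which is contained in $[X,3X]$. If $n_p=n$, the Weil bounds give $|\sqrt p-n^{1/2g}|\le1$, and so $|p-n^{1/g}|\le2\sqrt{2X}+1\le3\sqrt X$. For $x\in J_n$ we then have $|p-x|\le4\sqrt X$ and $\min(p,x)\ge4X/5$. It follows that $T|\log(p/x)|\le5$, and so $w_x(p)\log p\ge\frac12\log X$.

Fix $x$ and $c$. Let $S$ be the sum of $M_{\mc P}(n)$ over those $n\in\mc B$ with $n\equiv c\bmod \ell$ and $x\in J_n$. By \eqref{hyp},
\[
\tfrac12S\log X\le C\sqrt X/\ell+D_c(x).
\]
If $S>0$, then $S\ge\sqrt X/(16\ell)$, and so $C\sqrt X/\ell\le16CS\le\frac14S\log X$. In all cases, therefore, $S\le4|D_c(x)|/\log X$. The sum of the squares of the terms of $S$ is at most $S^2$. Summing over $c$ gives
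\[
\sum_{n\in\mc B:\ x\in J_n}M_{\mc P}(n)^2\le\frac{16}{(\log X)^2}\sum_cD_c(x)^2 .
\]
Now integrate over $x$. Each $J_n$ has length $\sqrt X$.
\end{proof}

\subsection{Elliptic curves}

Let $A=E$ be an elliptic curve without complex multiplication. By Serre's theorem \cite{Se72}, $G(\ell)=\GL_2(\F_\ell)$ for all large $\ell$. Let $1\le K\le X^{1/8}$ and put $L:=C_1K$. The constant $C_1\ge2$ depends only on $E$. We take it large enough that $G(\ell)=\GL_2(\F_\ell)$ for $\ell>C_1$, and we impose one more lower bound on it below. Let $\mc L$ be the set of primes in $(L,2L]$. For $\ell\in\mc L$ put
\[
\mc P_\ell:=\left\{p\ne\ell\text{ of good reduction}:\left(\frac{a_p(E)^2-4p}{\ell}\right)\ne-1\right\},\qquad M_\ell(n):=M_{\mc P_\ell}(n).
\]

\emph{Step 1: a single prime $\ell$.} Apply Proposition \ref{variance} with $\Omega=\Q(E[\ell])$, with $H$ the upper triangular subgroup, and with $\Gamma=\F_\ell^\times\times\F_\ell^\times$ its diagonal quotient. We have $[G:H]=\ell+1$, and for large $X$ we may take $b=1$.

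If $p\in\mc P_\ell$, then $\Frob_p$ has an eigenvector over $\F_\ell$. As $G=\GL_2(\F_\ell)$, some prime of $\Omega$ above $p$ has its Frobenius in $H$. The prime of $F$ below it has norm $p$. By \eqref{det}, its Frobenius in $\Gamma$ lies in $\mc T_c$, where $c=n_p\bmod\ell$. Thus $\sum_{t\in\mc T_c}\nu_t(p)\ge1$.

Sum \eqref{majorant} over $t\in\mc T_c$. Lemma \ref{levelsets} gives $|\mc T_c|/|\Gamma|\le4/\ell$. So \eqref{hyp} holds for $\mc P_\ell$, with an absolute constant $C$ and with $D_c:=\sum_{t\in\mc T_c}\Delta_t$. The sets $\mc T_c$ are disjoint, so Cauchy's inequality gives $\sum_cD_c^2\le2\ell\sum_t\Delta_t^2$. Lemma \ref{transfer} and \eqref{meansquare} now yield
\begin{equation}\label{oneell}
\sum_{\substack{X<n\le2X\\ M_\ell(n)\ge\sqrt X/(16\ell)}}M_\ell(n)^2\ll\ell^3X^{2\theta}.
\end{equation}

\emph{Step 2: the average over $\ell$.} Let $X<n\le2X$ and $M_E(n)\ge\sqrt X/K$. The primes counted by $M_E(n)$ correspond to distinct integers $u=p-n-1$ in an interval of length $6\sqrt X$. For large $X$ none of these primes lies in $\mc L$. By Lemma \ref{splitting}, the number of them for which $u$ satisfies \eqref{bad} is at most an absolute constant times
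\[
\frac{(\log L)^2}{L}\cdot\frac{\sqrt X}{C_1K}+C_1^2X^{1/4}\log X .
\]
Since $\sqrt X/K\ge X^{3/8}$, this number is at most $\sqrt X/(2K)\le M_E(n)/2$, once $C_1$ and then $X$ are large enough. By \eqref{disc}, each remaining prime belongs to $\mc P_\ell$ for at least a quarter of the $\ell\in\mc L$. Hence
\[
\frac1{|\mc L|}\sum_{\ell\in\mc L}M_\ell(n)\ge\frac{M_E(n)}8 .
\]
Because $\ell>K$, the terms with $M_\ell(n)<\sqrt X/(16\ell)$ contribute at most $M_E(n)/16$ to the left side. Remove them and apply Cauchy's inequality:
\[
M_E(n)^2\le\frac{256}{|\mc L|}\sum_{\substack{\ell\in\mc L\\ M_\ell(n)\ge\sqrt X/(16\ell)}}M_\ell(n)^2 .
\]
Summing over $n$ and using \eqref{oneell} gives $\mc S(X,K)\ll L^3X^{2\theta}$. This is \eqref{dyadic} with $\kappa=3$.

\subsection{Abelian varieties}

Now let $A$ be arbitrary, and again let $1\le K\le X^{1/8}$. Let $C_1\ge2$ exceed the degree of a polarization of $A$ over $\Q$, and choose a prime $\ell\in(C_1K,2C_1K]$. The Weil pairing places $G:=G(\ell)$ in $\GSp_{2g}(\F_\ell)$, so $|G|\le\ell^{2g^2+g+1}$. Proposition \ref{variance} therefore applies to $\Omega=\Q(A[\ell])$, with $b$ depending only on $A$. Let $\mc P$ be the set of primes $p\ne\ell$ of good reduction.

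Let $\mc C$ be a conjugacy class of $G$. Choose $\sigma\in\mc C$ and take $H=\Gamma=\langle\sigma\rangle$. If $\Frob_p\in\mc C$, then exactly $|G|/(|\mc C||H|)$ primes of $\Omega$ above $p$ have Frobenius $\sigma$. They lie over distinct primes of $\Omega^H$, each of norm $p$. So $\nu_\sigma(p)\ge|G|/(|\mc C||H|)$, and Proposition \ref{variance} gives
\[
\sum_{\substack{p\in\mc P\\ \Frob_p\in\mc C}}w_x(p)\log p\le\frac{|\mc C|}{|G|}\mu(x)+D_{\mc C}(x),\qquad
\|D_{\mc C}\|\ll|\mc C|X^{\theta+1/4}\log X .
\]
Here $D_{\mc C}:=|\mc C||H|\Delta_\sigma/|G|$, and the norm is that of $L^2[X,3X]$.

Sum over the classes $\mc C\subseteq G(\ell)_c$. By \eqref{det} and Lemma \ref{levelsets}, we obtain \eqref{hyp} with $C=O_A(1)$ and with $\|D_c\|\ll|G(\ell)_c|X^{\theta+1/4}\log X$. Lemma \ref{levelsets} also gives
\[
\sum_c|G(\ell)_c|^2\ll|G|^2/\ell\le\ell^{4g^2+2g+1}.
\]
For large $X$ we have $M_{\mc P}(n)=M_A(n)$ whenever $n^{1/g}>X$. Lemma \ref{transfer} now gives \eqref{dyadic} with $\kappa=4g^2+2g+1$.

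\subsection{Completion of the proofs}

We will use the estimate
\begin{equation}\label{firstmoment}
\sum_{n\le X^g}M_A(n)\asymp\frac{X}{\log X}
\end{equation}
for large $X$, which follows from the Weil bounds and Chebyshev's estimates.

\begin{proof}[Proof of Theorems \ref{main} and \ref{abelian}]
We first extend \eqref{dyadic} to all $K\ge1$. If $K>X^{1/8}$, the integers with $M_A(n)<X^{3/8}$ contribute $O(X^{11/8})$ to $\mc S(X,K)$, by \eqref{firstmoment}. The others contribute $\mc S(X,X^{1/8})$. Both amounts are $O(K^\kappa X^{2\theta})$, since $\kappa\ge3$ and $2\theta\ge1$. After enlarging the constant, \eqref{dyadic} therefore holds for all $K\ge1$ and all $X\ge1/2$.

The sum in either theorem is at most the sum of $\mc S(Y,K)$ over the numbers $Y=X/2^i\ge1/2$ with $i\ge1$. This is $O(K^\kappa X^{2\theta})$. For $\theta=1/2$ and $\kappa=3$, dividing by $X/K^2$ gives \eqref{largevalues}.

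Finally, by \eqref{firstmoment},
\begin{equation}\label{split}
\sum_{n\le X^g}M_A(n)^2\ll\frac{X^{3/2}}{K\log X}+K^\kappa X^{2\theta}.
\end{equation}
The choice $K=X^\eta$ gives the last assertion of Theorem \ref{abelian}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{corollary}]
(1) If $Y/2<n\le Y$ and $M_E(n)>n^{1/2-\delta}$, then $M_E(n)\ge\sqrt Y/(\sqrt2\,Y^\delta)$. By \eqref{largevalues} there are $O(Y^{5\delta})$ such $n$. Sum over $Y=X/2^i\ge1$.

(2) Under $\mathrm{RH}(\theta)$ with $\theta<3/4$, take $\kappa=3$ and $K=X^{(3-4\theta)/8}(\log X)^{-1/4}$ in \eqref{split}. Both terms become $X^{(9+4\theta)/8}(\log X)^{-3/4}$.

(3) By Cauchy's inequality, the number of $n\le X$ with $M_E(n)>0$ is at least
\[
\Big(\sum_{n\le X}M_E(n)\Big)^2\Big/\sum_{n\le X}M_E(n)^2.
\]
Now use \eqref{firstmoment} and (2).

(4) Let $V>0$ be the $k$-th largest of the numbers $M_E(n)$ with $n\le X$. Taking $K=\max(1,\sqrt X/V)$ in \eqref{largevalues} gives $k\ll K^5$. Since $V\ll\sqrt X$, this implies $V\ll\sqrt X\,k^{-1/5}$. Sum over $k\le|\mc N|$.
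\end{proof}

\section{Concluding remarks}\label{concluding}

The mean square method cannot remove the exceptional integers. A single Hasse interval in which all primes give the same order contributes about $X^{3/2}$ to the integral in Lemma \ref{transfer}. The fluctuations of the primes themselves are expected to contribute at least that much. A power saving in \eqref{trivial} for every $n$ therefore needs another idea.

The Riemann hypothesis enters only through \eqref{onechar}. To lower the exponent $3/2$ in \eqref{trivialaverage} unconditionally, it would be enough to bound that integral by $X^{2-\delta}$ for the characters of the Borel subgroup, uniformly for $\ell\le X^\delta$, with some $\delta>0$. The half-plane $\Re s>7/8$ gives only the exponent $9/4$. Either a zero-free half-plane with $\theta<3/4$ or a sufficiently strong zero density estimate, uniform in the degree of the field, would close this gap.

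\begin{thebibliography}{99}

\bibitem{DS} C. David and E. Smith, \emph{Elliptic curves with a given number of points over finite fields}, Compos. Math. \textbf{149} (2013), 175--203.

\bibitem{JV} N. Jones and K. Vissuet, \emph{Elliptic curves with missing Frobenius traces}, arXiv:2108.08727.

\bibitem{K} E. Kowalski, \emph{Analytic problems for elliptic curves}, J. Ramanujan Math. Soc. \textbf{21} (2006), 19--114.

\bibitem{LO} J. C. Lagarias and A. M. Odlyzko, \emph{Effective versions of the Chebotarev density theorem}, in: Algebraic Number Fields (Durham, 1975), Academic Press, 1977, 409--464.

\bibitem{LT} S. Lang and H. Trotter, \emph{Frobenius distributions in $\GL_2$-extensions}, Lecture Notes in Math. \textbf{504}, Springer, 1976.

\bibitem{L} B. Liu, \emph{Zero-free half-planes for Hecke $L$-functions over number fields and Quasi-Riemann Hypothesis}, arXiv:2610.26835.

\bibitem{MMS} M. R. Murty, V. K. Murty and N. Saradha, \emph{Modular forms and the Chebotarev density theorem}, Amer. J. Math. \textbf{110} (1988), 253--281.

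\bibitem{O} OpenAI, \emph{The Quasi-Riemann Hypothesis: a zero-free half-plane $\Re s>7/8$}, preprint, 2026.

\bibitem{SV} B. Saffari and R. C. Vaughan, \emph{On the fractional parts of $x/n$ and related sequences II}, Ann. Inst. Fourier \textbf{27} (1977), no. 2, 1--30.

\bibitem{Sel} A. Selberg, \emph{On the normal density of primes in small intervals, and the difference between consecutive primes}, Arch. Math. Naturvid. \textbf{47} (1943), 87--105.

\bibitem{Se72} J.-P. Serre, \emph{Propri\'et\'es galoisiennes des points d'ordre fini des courbes elliptiques}, Invent. Math. \textbf{15} (1972), 259--331.

\bibitem{Se81} J.-P. Serre, \emph{Quelques applications du th\'eor\`eme de densit\'e de Chebotarev}, Publ. Math. IH\'ES \textbf{54} (1981), 123--201.

\bibitem{V} K. Vissuet, \emph{Missing Frobenius traces through genus two}, arXiv:2612.36415.

\bibitem{W} J.-P. Wintenberger, \emph{D\'emonstration d'une conjecture de Lang dans des cas particuliers}, J. Reine Angew. Math. \textbf{553} (2002), 1--16.

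\bibitem{Z} D. Zywina, \emph{Bounds for the Lang--Trotter conjectures}, Contemp. Math. \textbf{655} (2015), 235--256.

\end{thebibliography}

\end{document}
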